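\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\calclayout

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand\R{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
\newcommand\cS{\mathcal S}
\newcommand\fa{\mathfrak a}
\newcommand\sa{\mathsf a}
\newcommand\bu{\mathbf u}
\newcommand\dB{\dot B}
\newcommand\dD{\dot\Delta}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Lam\'e system with bounded density]{Lam\'e system with bounded density in any dimension and the sharp critical Besov spaces for pressureless flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
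\keywords{Heat kernel, Maximal regularity, Lam\'e system, Pressureless flow, Critical spaces.}

\begin{document}

\begin{abstract}
We study the parabolic Lam\'e system in $\R^n$ with a density that is only measurable and bounded between two positive constants. First, we extend the Gaussian bounds of its fundamental matrix from $n\le3$ to all dimensions. Second, we prove maximal $L^1$ regularity in Besov spaces of negative order with no multiplier condition on the density. As an application, the viscous pressureless system has a global solution for every such density and every initial momentum that is small in $\dB^{n/p-1}_{p,1}$, $p<\infty$. The solution is unique among all solutions with bounded density, $u\in L^2_t(L^\infty)$ and $\nabla u\in L^1_t(L^\infty)$. The result is sharp: every other critical Besov space contains arbitrarily small data for which no solution of this class exists, even for a short time.
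\end{abstract}

\maketitle

\section{Introduction}

In a viscous gas without pressure, the density $\rho$ and the velocity $u$ obey the balance laws of mass and momentum
\begin{equation}\label{PNS}
\left\{\begin{aligned}
&\partial_t\rho+\divg(\rho u)=0,\\
&\partial_t(\rho u)+\divg(\rho u\otimes u)-\cL u=0,\\
&(\rho,\rho u)|_{t=0}=(\rho_0,m_0).
\end{aligned}\right.
\end{equation}
Here $x\in\R^n$, $n\ge2$, and $\cL$ is the Lam\'e operator
\[
\cL=\mu\Delta+(\lambda+\mu)\nabla\divg,\qquad \mu>0,\quad \nu:=\lambda+2\mu>0 .
\]
The system is invariant under $(\rho,u)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$. So $L^\infty$ is critical for the density, and the spaces $\dB^{n/p-1}_{p,q}$ are critical for the velocity and the momentum. We ask in which of these spaces \eqref{PNS} can be solved when all that is known about the density is
\begin{equation}\label{rho}
\kappa\le\rho_0(x)\le\kappa^{-1}\quad\text{a.e., for some }\kappa\in(0,1].
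\end{equation}

Let us review what is known for rough densities. Danchin, Mucha and Tolksdorf \cite{DMT} obtained unique global solutions when $\rho_0$ is close to a constant in $L^\infty$. H.~Xu \cite{Xu} allowed large fluctuations. He assumed that $n\in\{2,3\}$, that $u_0$ is small in $\dB^{n/p-1}_{p,1}$ with $p\in(1,2n)\setminus\{n\}$, and that $\rho_0$ and $\rho_0^{-1}$ are pointwise multipliers of this space. Danchin \cite{D24} treated large variations of the density in the plane. In $\R^3$, Wang, Wu and F.~Xu \cite{WWX} proved global existence and uniqueness under \eqref{rho} alone, for $u_0$ small in $\dB^{1/2}_{2,1}$. Most recently, L.~Xu and Zhong \cite{XZ} admitted vacuum in $\R^3$, for densities with Sobolev regularity and $\nabla u_0\in L^2$.

In the Lagrangian method of \cite{DM,D14}, the problem comes down to estimating $\int_0^\infty\|\nabla u\|_\infty\,dt$ for the linear system
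\begin{equation}\label{lin}
\partial_t(\rho u)-\cL u=f,\qquad \rho u|_{t=0}=m_0,
\end{equation}
where now $\rho=\rho(x)$. For $\cL=\Delta$, Gaussian bounds of the fundamental solution go back to \cite{MN,DO}. For the Lam\'e operator they were proved in \cite[Theorem~3.3]{Xu} when $n\le3$. That paper also gives a maximal $L^1$ estimate under \eqref{rho} alone, but for solutions in an abstract completion, and it leaves open whether the estimate controls $\|\nabla u\|_\infty$. This is why multipliers enter there.

\emph{Our purpose is to remove the restrictions on the dimension, on the density and on $p$, and to show that the resulting range of critical Besov spaces cannot be enlarged.} We prove the following.
\begin{enumerate}
\item The fundamental matrix of \eqref{lin} satisfies Gaussian $C^{1,\gamma}$ bounds in every dimension, and so do its time derivatives (Theorem~\ref{gauss}).
\item Under \eqref{rho} alone, \eqref{lin} has maximal $L^1$ regularity in $\dB^{-s}_{p,1}$, $0<s<2$, and the Lipschitz estimate holds (Theorem~\ref{maxreg}).
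\item Under \eqref{rho} alone, for all $n\ge2$ and $p<\infty$, \eqref{PNS} has a local solution if $m_0\in\dB^{n/p-1}_{p,1}$, and a global one if $m_0$ is small. Uniqueness needs no Besov regularity, time weight or spatial decay (Theorem~\ref{main}). The admissible data include those of \cite[Theorem~6.1]{Xu} and \cite{WWX}, and all small $u_0$ in the Lorentz space $L^{n,1}$.
\item Local existence in the same class of solutions fails for small $m_0\in\dB^{n/p-1}_{p,q}$ whenever $p=\infty$ or $q>1$. It also fails for small $u_0\in\dB^0_{n,1}$ and a suitable rough density (Theorem~\ref{sharp}).
\end{enumerate}
We do not treat vacuum, so these results and those of \cite{XZ} are not comparable.

The tools for (1) are classical. We combine Davies' perturbation method \cite{Dav} with local regularity, in the spirit of \cite{HK}. The restriction $n\le3$ disappears because the elliptic estimate can be iterated along all time derivatives. For (2), we use the two-way estimate behind \cite[Lemma~4.6]{Xu}, and apply it to one dyadic block of the data at a time, as is done with energy estimates in \cite{Z,WWX}. In (3) the datum is the momentum. A smallness condition on the momentum appears in a remark in \cite[Section~6]{Xu} and, for incompressible fluids of nearly constant density, in \cite{HSWZZ}. The Lagrangian equation is kept in divergence form, as in \cite{D14}, so no distribution of negative order is ever multiplied by a function. This removes the condition $p<2n$. Uniqueness comes from an adjoint problem, a device used for compressible flows by Hoff \cite{Hoff}. Finally, (4) rests on a Morawetz-type inequality for radial flows. For $p=\infty$ it detects a transfer from high to low frequencies, the mechanism behind the ill-posedness results of \cite{BP,CMZ}.

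Section~\ref{s2} collects standard facts. Sections \ref{s3}--\ref{s6} prove (1)--(4), in this order.

\bigskip
\noindent{\bf Notations:} We write $\|\cdot\|_p$ for the $L^p(\R^n)$ norm, $L^q_T(Y)$ for $L^q((0,T);Y)$, and $a\wedge b$ for $\min\{a,b\}$. The Jacobian matrix of $v$ is $Dv$, the divergence of a matrix is taken row by row, and $M:N=\sum M_{ij}N_{ij}$. Unless we say otherwise, the positive constants $C$ and $c$ depend only on $n,\kappa,\mu,\nu$ and the indices in the statement at hand.

\section{Preliminaries}\label{s2}

\subsection{The Lam\'e operator}
The form of $-\cL$ is
\[
\fa(u,v)=\int_{\R^n}\big(\mu\,Du:D\bar v+(\lambda+\mu)\divg u\,\divg\bar v\big)\,dx .
\]
The symbol of $-\cL$ has the eigenvalues $\mu|\xi|^2$ and $\nu|\xi|^2$. Hence
\begin{equation}\label{coer}
\fa(v,v)\ge(\mu\wedge\nu)\|Dv\|_2^2,\qquad v\in H^1 .
\end{equation}
We use the $L^q$ theory of elliptic systems with constant coefficients, $1<q<\infty$ (see \cite{ADN}). If $v,\cL v\in L^q(\R^n)$, then $v\in W^{2,q}$ and $\|\nabla^2v\|_q\le C\|\cL v\|_q$. Likewise, for concentric balls $B_r\Subset B_R$,
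\begin{equation}\label{interior}
\|v\|_{W^{2,q}(B_r)}\le C_{r,R}\big(\|\cL v\|_{L^q(B_R)}+\|v\|_{L^q(B_R)}\big)
\end{equation}
whenever the right side is finite.

\subsection{Homogeneous Besov spaces}
We follow \cite[Chapter~2]{BCD}. Thus $\dB^s_{p,q}$ consists of the $f\in\mathscr S'$ such that $f=\sum_j\dD_jf$ and the sequence $(2^{js}\|\dD_jf\|_p)_{j\in\mathbb Z}$ lies in $\ell^q$. The space $\dB^s_{p,1}$ is complete for $s\le n/p$, and the spaces $\dB^{n/p-1}_{p,1}$ increase with $p$. For $p<\infty$, the space $\dB^{n/p}_{p,1}$ is a Banach algebra and embeds in the bounded continuous functions.

We call $g\in L^p$ a \emph{$j$-block} if $\hat g$ is supported in the annulus that carries the symbol of $\dD_j$. By Bernstein's inequalities, a $j$-block satisfies $\|\nabla g\|_p\le C2^j\|g\|_p$ and can be written as
\begin{equation}\label{block}
g=\cL h=\divg H,\qquad h\in W^{2,p},\qquad 4^j\|h\|_p+2^j\|H\|_p\le C\|g\|_p .
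\end{equation}

\begin{lemma}\label{lorentz}
If $1\le p_1<n<p_2<\infty$, then $\dB^{n/p_1-1}_{p_1,1}\hookrightarrow L^{n,1}\hookrightarrow\dB^{n/p_2-1}_{p_2,1}$.
\end{lemma}
\begin{proof}
This is well known. A $j$-block satisfies
\[
\|g\|_{L^{n,1}}\le C\|g\|_{p_1}^{p_1/n}\|g\|_\infty^{1-p_1/n}\le C2^{j(n/p_1-1)}\|g\|_{p_1},
\]
which gives the first embedding. If $|f|\le\mathbf 1_E$, then
\[
\|f\|_{\dB^{n/p_2-1}_{p_2,1}}\le C\sum_j\big(2^{j(n/p_2-1)}|E|^{1/p_2}\big)\wedge\big(2^{j(n-1)}|E|\big)\le C|E|^{1/n}.
\]
The second embedding follows by splitting a general $f$ over the sets $\{2^{k-1}<|f|\le2^k\}$.
\end{proof}

\section{Bounds of fundamental matrix}\label{s3}

In this section and the next, $\rho=\rho(x)$ is measurable, $\kappa\le\rho\le\kappa^{-1}$, and $b=\rho^{-1}$. Let $\|\cdot\|_\rho$ be the norm of $L^2(\rho\,dx;\mathbb C^n)$. On this space, the form $\fa$ defines the nonpositive self-adjoint operator $\cS=b\cL$ with domain $H^2$. So $e^{z\cS}$ is holomorphic for $\operatorname{Re}z>0$. Put
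\[
\cE(t)f=e^{t\cS}(bf),
\]
which is the solution with initial momentum $f$. The operator $\cE(t)$ is real and symmetric on $L^2(dx)$, and $\cE(t+\tau)=\cE(t)\rho\,\cE(\tau)$.

\begin{theorem}\label{gauss}
Let $n\ge2$. The operator $\cE(t)$ has a kernel $S_t(x,y)=S_t(y,x)^\intercal$. Let $k\ge0$, $\gamma\in(0,1)$, and let $\alpha,\beta$ be multi-indices of length at most one. Then $K_t=\partial_t^k\partial_x^\alpha\partial_y^\beta S_t$ exists and satisfies, with $d=n+2k+|\alpha|+|\beta|$,
\begin{gather*}
|K_t(x,y)|\le \frac{C}{t^{d/2}}\,e^{-c|x-y|^2/t},\\
|K_t(x+h,y+h')-K_t(x,y)|\le\Big(\frac{|h|+|h'|}{\sqrt t}\Big)^{\gamma}\frac{C}{t^{d/2}}\,e^{-c|x-y|^2/t}
\end{gather*}
for all $t>0$, $x,y\in\R^n$ and $|h|,|h'|\le\sqrt t/2$.
\end{theorem}

The proof takes two lemmas.

\begin{lemma}\label{DG}
For $k\ge0$, $t\in[\frac14,1]$, $x\in\R^n$ and $f\in L^2$,
\[
\|\partial_t^k\cE(t)f\|_{L^2(B(x,2))}\le C\|e^{-c|x-\cdot|^2}f\|_2 .
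\]
\end{lemma}
\begin{proof}
Let $\psi$ be real, bounded and Lipschitz, with $|\nabla\psi|\le a$. For $|\theta|\le\pi/4$ set $v(r)=e^\psi e^{re^{i\theta}\cS}(bf)$. By \eqref{coer},
\begin{align*}
\frac12\frac d{dr}\|v\|_\rho^2&=-\operatorname{Re}\big(e^{i\theta}\fa(e^{-\psi}v,e^\psi v)\big)\\
&\le-\frac{\mu\wedge\nu}{\sqrt2}\|Dv\|_2^2+Ca\|v\|_2\|Dv\|_2+Ca^2\|v\|_2^2\le Ca^2\|v\|_\rho^2 .
\end{align*}
Hence $\|e^\psi e^{z\cS}(bf)\|_2\le Ce^{Ca^2|z|}\|e^\psi f\|_2$ for $|\arg z|\le\pi/4$. Cauchy's formula on the circle $|z-t|=t/2$ gives
\[
\|e^\psi\partial_t^k\cE(t)f\|_2\le Ce^{C_0a^2}\|e^\psi f\|_2,\qquad t\in[\tfrac14,1].
\]
For an integer $l\ge0$, let $f_l$ be the restriction of $f$ to $\{l\le|y-x|<l+1\}$. Take $\psi(y)=-a(|y-x|\wedge l)$ with $a=l/(2C_0)$. Then
\[
\|\partial_t^k\cE(t)f_l\|_{L^2(B(x,2))}\le Ce^{2a+C_0a^2-al}\|f_l\|_2\le Ce^{-cl^2}\|f_l\|_2 .
\]
Summing over $l$ with the Cauchy--Schwarz inequality proves the lemma, with a smaller $c$.
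\end{proof}

\begin{lemma}\label{boot}
For $k\ge0$, $\gamma\in(0,1)$, $t\in[\frac14,1]$, $x\in\R^n$ and $f\in L^2$,
\[
\|\partial_t^k\cE(t)f\|_{C^{1,\gamma}(B(x,1))}\le C\|e^{-c|x-\cdot|^2}f\|_2 .
\]
\end{lemma}
\begin{proof}
The functions $u_l=\partial_t^l\cE(t)f$ satisfy $\cL u_l=\rho u_{l+1}$ for every $l\ge0$. Choose exponents $2=q_0<\dots<q_N<\infty$ with $1/q_i-1/q_{i+1}\le1/n$ and $1-n/q_N>\gamma$. Choose radii $2=r_0>\dots>r_{N+1}=1$ and set $B_i=B(x,r_i)$. By \eqref{interior},
\[
\|u_l\|_{W^{2,q_i}(B_{i+1})}\le C\big(\|u_l\|_{L^{q_i}(B_i)}+\|u_{l+1}\|_{L^{q_i}(B_i)}\big).
\]
The left side controls the norm in $L^{q_{i+1}}(B_{i+1})$ if $i<N$, and the norm in $C^{1,\gamma}(B_{N+1})$ if $i=N$. Induction on $i$, for all $l$ at once, yields
\[
\|u_k\|_{C^{1,\gamma}(B(x,1))}\le C\sum_{l=k}^{k+N+1}\|u_l\|_{L^2(B(x,2))}.
\]
Now apply Lemma~\ref{DG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
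Parabolic dilations preserve the class of densities. So it suffices to construct the kernel for $t$ near $1$ and to prove the bounds at $t=1$.

By Lemma~\ref{boot} and the Riesz representation theorem, for $\tau\in(\frac14,1)$ we have
\[
(\cE(\tau)f)(x)=\int\Gamma_\tau(x,w)f(w)\,dw,\qquad\Gamma_\tau(x,\cdot)\in L^2 .
\]
The bounds of that lemma are uniform in $f$. Therefore the $L^2$-valued map $(\tau,x)\mapsto\Gamma_\tau(x,\cdot)$ has derivatives $\Gamma'=\partial_\tau^k\partial_x^\alpha\Gamma_\tau$ in norm. By duality, for $|h|\le\frac12$,
\[
\|e^{c|x-\cdot|^2}\Gamma'(x+h,\cdot)\|_2\le C,\qquad
\big\|e^{c|x-\cdot|^2}\big(\Gamma'(x+h,\cdot)-\Gamma'(x,\cdot)\big)\big\|_2\le C|h|^\gamma .
\]
Since $\cE(t)=\cE(t-\frac12)\rho\,\cE(\frac12)$ and $\cE(\frac12)$ is symmetric, $\cE(t)$ has the kernel
\[
S_t(x,y)=\int\Gamma_{t-1/2}(x,w)\,\Gamma_{1/2}(y,w)^\intercal\rho(w)\,dw .
\]
The derivatives in $(t,x)$ fall on the first factor, and the derivative in $y$ on the second. Both bounds now follow from the Cauchy--Schwarz inequality and $|x-w|^2+|y-w|^2\ge\frac12|x-y|^2$.
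\end{proof}

By Theorem~\ref{gauss} and Young's inequality, $\cE(t)$ acts from $L^p$ to $L^q$ for $1\le p\le q\le\infty$, depends smoothly on $t>0$, and
\begin{equation}\label{LpLq}
\|\partial_t^k\cE(t)f\|_q\le Ct^{-k-\frac n2(\frac1p-\frac1q)}\|f\|_p .
\end{equation}
Moreover, for $1<p<\infty$, $f\in L^p$ and $h\in W^{2,p}$,
\begin{gather}
\cL\cE(t)f=\rho\,\cE'(t)f,\qquad \cE(t)\cL h=\cE'(t)(\rho h),\label{ident}\\
\cE(t)f\to bf\quad\text{in }L^p\text{ as }t\to0 .\label{init}
\end{gather}
Indeed, for $f,h\in C_c^\infty$ these statements hold in $L^2$. The convergence \eqref{init} passes to $L^p$ by interpolation with the uniform bounds in $L^1$ and $L^\infty$. The general case follows by density and \eqref{LpLq}.

\section{Maximal $L^1$ regularity without multipliers}\label{s4}

We call $u$ a solution of \eqref{lin} on $(0,T)$ if
\begin{equation}\label{linint}
\rho u(t)=m_0+\int_0^t(\cL u+f)\,d\tau\quad\text{in }\mathscr S'\text{ for a.e. }t\in(0,T).
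\end{equation}

\begin{theorem}\label{maxreg}
Let $n\ge2$, $1<p<\infty$, $0<s<2$ and $0<T\le\infty$. Let $m_0\in\dB^{-s}_{p,1}$ and $f\in L^1_T(\dB^{-s}_{p,1})$, and put $\Lambda=\|m_0\|_{\dB^{-s}_{p,1}}+\|f\|_{L^1_T(\dB^{-s}_{p,1})}$. Then \eqref{lin} has exactly one solution $u\in L^{2/s}_T(L^p)$. It satisfies $\rho u\in C([0,T);\dB^{-s}_{p,1})$ and
\begin{equation}\label{MR}
\|u\|_{L_T^{2/s}(L^p)}+\|\rho u\|_{L^\infty_T(\dB^{-s}_{p,1})}+\|\partial_t(\rho u),\nabla^2u\|_{L^1_T(\dB^{-s}_{p,1})}\le C\Lambda .
\end{equation}
If $p>n$ and $s=1-n/p$, then also
\begin{equation}\label{Lip}
\|u\|_{L^2_T(L^\infty)}+\|Du\|_{L^1_T(\dB^{n/p}_{p,1})}\le C\Lambda .
\end{equation}
The constant $C$ does not depend on $T$, and depends on $\rho$ only through $\kappa$.
\end{theorem}

\begin{lemma}\label{oneblock}
Let $p,s$ be as in Theorem~\ref{maxreg}, let $g$ be a $j$-block, and set $\theta_j(t)=1\wedge(4^jt)^{-1}$. Then
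\begin{gather}
\|\cE(t)g\|_p+t\|\cE'(t)g\|_p+t^{\frac n{2p}}\|\cE(t)g\|_\infty\le C\theta_j(t)\|g\|_p,\label{b1}\\
\|\nabla^2\cE(t)g\|_{\dB^{-s}_{p,1}}\le Ct^{\frac s2-1}\theta_j(t)\|g\|_p .\label{b2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{LpLq}, the left side of \eqref{b1} is at most $C\|g\|_p$. Next write $g=\cL h$ as in \eqref{block}. Then $\cE(t)g=\cE'(t)(\rho h)$ by \eqref{ident}. So the same quantity is at most $Ct^{-1}\|h\|_p\le C(4^jt)^{-1}\|g\|_p$. This proves \eqref{b1}.

By Bernstein's inequality, $\|\dD_i\nabla^2\cE(t)g\|_p\le C4^i\|\cE(t)g\|_p$. By \eqref{ident}, it is also at most $C\|\cL\cE(t)g\|_p\le C\|\cE'(t)g\|_p$. Thus
\[
\|\dD_i\nabla^2\cE(t)g\|_p\le C(4^i\wedge t^{-1})\theta_j(t)\|g\|_p .
\]
As $0<s<2$, we have $\sum_i2^{-is}(4^i\wedge t^{-1})\le Ct^{s/2-1}$, and \eqref{b2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maxreg}]
For $m\in\dB^{-s}_{p,1}$ define $\cE(t)m=\sum_j\cE(t)\dD_jm$. Since $\theta_j(t)\le2^{-js}t^{-s/2}$, the series converges in $W^{2,p}$, locally uniformly in $t>0$. By scaling,
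\[
\|\theta_j\|_{L^{2/s}(\R_+)}+\|t^{\frac s2-1}\theta_j\|_{L^1(\R_+)}=C2^{-js},
\]
and for $p>n$ also $\|t^{-\frac n{2p}}\theta_j\|_{L^2(\R_+)}=C2^{-j(1-n/p)}$. Summing Lemma~\ref{oneblock} over $j$, we get
\begin{equation}\label{hom}
\|\cE(\cdot)m\|_{L^{2/s}(\R_+;L^p)}+\|\nabla^2\cE(\cdot)m\|_{L^1(\R_+;\dB^{-s}_{p,1})}\le C\|m\|_{\dB^{-s}_{p,1}} .
\end{equation}
When $p>n$ and $s=1-n/p$, we get the same bound in $L^2(\R_+;L^\infty)$. The identity
\begin{equation}\label{homeq}
\rho\,\cE(t)m=m+\int_0^t\cL\cE(\tau)m\,d\tau
\end{equation}
holds for each block by \eqref{ident} and \eqref{init}, and hence for $m$.

Now set
\[
u(t)=\cE(t)m_0+\int_0^t\cE(t-\tau)f(\tau)\,d\tau .
\]
By \eqref{hom} and Minkowski's inequality, the integral converges absolutely in $L^p$ for a.e.\ $t$, and $u$ obeys the bounds claimed for $u$ and $\nabla^2u$. Fubini's theorem and \eqref{homeq} give \eqref{linint}. This in turn gives the continuity of $\rho u$ and the rest of \eqref{MR}. The gradient bound in \eqref{Lip} holds because $\|Dv\|_{\dB^{n/p}_{p,1}}\le C\|\nabla^2v\|_{\dB^{n/p-1}_{p,1}}$ for $v\in L^p$.

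For uniqueness, let $u\in L^{2/s}_T(L^p)$ be a solution with zero data, and put $w(t)=\int_0^tu\,d\tau$. Then $\cL w=\rho u$, so $w(\tau)\in W^{2,p}$ for a.e.\ $\tau$. By \eqref{ident},
\[
\frac d{d\tau}\,\cE(t-\tau)\big(\rho w(\tau)\big)=\cE(t-\tau)(\rho u-\cL w)(\tau)=0\quad\text{for a.e. }\tau\in(0,t).
\]
Since $w(0)=0$, \eqref{init} gives $w(t)=0$. Hence $u=0$.
\end{proof}

\begin{remark}
Since $\dB^{n/p}_{p,1}\hookrightarrow L^\infty$, estimate \eqref{Lip} supplies the Lipschitz bound left open after \cite[Corollary~5.1]{Xu}. If $\rho$ and $b$ are multipliers of $\dB^{-s}_{p,1}$, then \eqref{MR} reduces to the estimate of \cite[Theorem~5.3(ii)]{Xu}, now in any dimension.
\end{remark}

\section{An application to pressureless flows}\label{s5}

\begin{definition}\label{def}
Let $\rho_0$ satisfy \eqref{rho} and let $m_0\in\mathscr S'$. We call $(\rho,u)$ a \emph{Lipschitz solution} of \eqref{PNS} on $[0,T)$ if
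\begin{equation}\label{class}
\rho\in L^\infty_{T'}(L^\infty),\quad u\in L^2_{T'}(L^\infty),\quad Du\in L^1_{T'}(L^\infty)\qquad\text{for all }T'<T,
\end{equation}
and if, for all scalar $\varphi$ and vector-valued $\phi$ in $C_c^\infty([0,T)\times\R^n)$,
\begin{gather}
\iint\rho(\partial_t\varphi+u\cdot\nabla\varphi)\,dx\,dt+\int\rho_0\varphi(0)\,dx=0,\label{mass}\\
\iint\rho u\cdot(\partial_t\phi+u\cdot\nabla\phi)\,dx\,dt-\int_0^T\fa(u,\phi)\,dt+\langle m_0,\phi(0)\rangle=0 .\label{mom}
\end{gather}
\end{definition}

\begin{theorem}\label{main}
Let $n\ge2$ and let $\rho_0$ satisfy \eqref{rho}.

{\rm(i)} Let $n<p<\infty$ and $m_0\in\dB^{n/p-1}_{p,1}$. Then \eqref{PNS} has a Lipschitz solution on some interval $[0,T)$, $T>0$. There is $c=c(n,p,\kappa,\mu,\nu)>0$ such that one can take $T=\infty$ if
\[
\|m_0\|_{\dB^{n/p-1}_{p,1}}\le c .
\]
The solution satisfies $\kappa/2\le\rho\le2/\kappa$, $\rho u\in C([0,T);\dB^{n/p-1}_{p,1})$ and
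\begin{equation}\label{mainest}
\|\rho u\|_{L^\infty_T(\dB^{n/p-1}_{p,1})}+\|u\|_{L^2_T(L^\infty)}+\|Du\|_{L^1_T(\dB^{n/p}_{p,1})}\le C\|m_0\|_{\dB^{n/p-1}_{p,1}} .
\end{equation}

{\rm(ii)} For any $m_0\in\mathscr S'$ and any $T$, there is at most one Lipschitz solution on $[0,T)$.
\end{theorem}

Since the spaces $\dB^{n/p-1}_{p,1}$ increase with $p$, the existence statements hold for all $1\le p<\infty$. Bounded functions multiply $L^{n,1}$, so Lemma~\ref{lorentz} gives a version in terms of the velocity.

\begin{corollary}\label{cor}
Let $n\ge2$, let $\rho_0$ satisfy \eqref{rho}, and let $m_0=\rho_0u_0$ with $u_0\in L^{n,1}$. Then \eqref{PNS} has a unique local Lipschitz solution. It is global if $\|u_0\|_{L^{n,1}}\le c(n,\kappa,\mu,\nu)$. In particular, it is global if $u_0$ is small in $\dB^{n/p-1}_{p,1}$ for some $1\le p<n$.
\end{corollary}

\subsection{Lagrangian formulation}
A field $u$ as in \eqref{class} has a flow $X$, and $\bu(t,y)=u(t,X(t,y))$ satisfies
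\begin{equation}\label{flow}
X(t,y)=y+\int_0^t\bu(\tau,y)\,d\tau .
\end{equation}
On each $[0,T']$ the maps $X(t,\cdot)$ are uniformly bi-Lipschitz, $J=\det DX$ lies between two positive constants, and $\bu$ has the regularity of $u$ in \eqref{class}. Conversely, suppose that $\bu$ has this regularity and that \eqref{flow} defines uniformly bi-Lipschitz homeomorphisms. Then $X$ is the flow of $u=\bu\circ X^{-1}$, and $u$ is as in \eqref{class}.

For $\det F>0$, define a symmetric linear map $\sa(F)$ on $n\times n$ matrices by
\[
\sa(F)M:N=\det F\,\big[\mu\,(MF^{-1}):(NF^{-1})+(\lambda+\mu)\Tr(MF^{-1})\Tr(NF^{-1})\big].
\]
It is an analytic function of $F$, and $\divg(\sa(I)Dv)=\cL v$. A change of variables gives
\begin{equation}\label{pull}
\fa(v,\zeta)=\int\sa(DX)D(v\circ X):D(\zeta\circ X)\,dy .
\end{equation}

\begin{lemma}\label{lagr}
A pair $(\rho,u)$ satisfying \eqref{class} is a Lipschitz solution if and only if $J\,(\rho\circ X)=\rho_0$ and, for all $\phi\in C_c^\infty([0,T)\times\R^n)$,
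\begin{equation}\label{L}
\iint\big(\rho_0\bu\cdot\partial_t\phi-\sa(DX)D\bu:D\phi\big)\,dy\,dt+\langle m_0,\phi(0)\rangle=0 .
\end{equation}
\end{lemma}
\begin{proof}
Each of \eqref{mass}, \eqref{mom} and \eqref{L} extends to continuous test functions with compact support such that $D\phi\in L^\infty$, $\partial_t\phi\in L^2_T(L^\infty)$ and $\phi(0)\in C_c^\infty$. To see this, subtract a smooth test function with the same initial value. Extend the remainder by zero to $t<0$, shift it forward in time and mollify. The spatial gradients then converge boundedly and in measure, and the time derivatives converge in $L^2$. By \eqref{class}, this is enough to pass to the limit.

The larger class of test functions is preserved by composition with $X$ and with $X^{-1}$, and these compositions do not change $\phi(0)$. Moreover,
\[
\partial_t(\phi\circ X)=(\partial_t\phi+u\cdot\nabla\phi)\circ X\quad\text{a.e.},
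\]
because $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz in the time variable $t+\int_0^t\|u\|_\infty\,d\tau$. Changing variables, we see that \eqref{mass} says that $J\,(\rho\circ X)$ is constant in time and equal to $\rho_0$. Given this and \eqref{pull}, \eqref{mom} becomes \eqref{L}.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
Write $Y=\dB^{n/p}_{p,1}$ and $s=1-n/p\in(0,1)$.

\emph{Step 1: the fixed point.} The functions $\mathsf n(H)=\sa(I+H)-\sa(I)$ and $(I+H)^{-1}-I$ are given near $H=0$ by power series without constant term. Since $Y$ is a Banach algebra, there is $\delta>0$ such that both are Lipschitz maps from the ball $\|H\|_Y\le\delta$ to $Y$. We take $\delta$ so small that, on this ball, $H(y)$ has operator norm at most $\frac12$ and $\frac12\le\det(I+H(y))\le2$ for all $y$.

Let $r\le\delta$. For a matrix field $G$ with $\|G\|_{L^1_T(Y)}\le r$, set
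\[
f(G)(t)=\divg\Big[\mathsf n\Big(\int_0^tG\,d\tau\Big)G(t)\Big].
\]
Then $f(0)=0$. The algebra property and the boundedness of $\divg:Y\to\dB^{-s}_{p,1}$ give
\[
\|f(G_1)-f(G_2)\|_{L^1_T(\dB^{-s}_{p,1})}\le Cr\|G_1-G_2\|_{L^1_T(Y)} .
\]
Let $\bu_G$ be the solution of \eqref{lin} with density $\rho_0$ and data $(m_0,f(G))$, and put $\Phi(G)=D\bu_G$. By \eqref{Lip}, $\Phi$ is Lipschitz on the ball of radius $r$ in $L^1_T(Y)$, with constant $C_1r$. Also
\[
\eta_T:=\|\Phi(0)\|_{L^1_T(Y)}=\|D\cE(\cdot)m_0\|_{L^1_T(Y)}\le C\|m_0\|_{\dB^{-s}_{p,1}} .
\]
Fix $r=\delta\wedge(2C_1)^{-1}$. If $\eta_T\le r/2$, then $\Phi$ is a contraction of the ball, and its fixed point satisfies $\|G\|_{L^1_T(Y)}\le2\eta_T$. The condition $\eta_T\le r/2$ holds with $T=\infty$ when $m_0$ is small. For any $m_0$ it holds when $T$ is small, since $D\cE(\cdot)m_0\in L^1(\R_+;Y)$.

Let $\bu=\bu_G$ for the fixed point $G$, so that $D\bu=G$. Then $\bu$ satisfies \eqref{L}. By Theorem~\ref{maxreg}, $\rho_0\bu\in C([0,T);\dB^{-s}_{p,1})$, and \eqref{mainest} holds with $(\rho_0,\bu)$ in place of $(\rho,u)$.

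\emph{Step 2: return to Eulerian coordinates.} Define $X$ by \eqref{flow}. Then $DX$ is continuous in $(t,y)$ and $\|DX(t)-I\|_Y\le\delta$. So the maps $X(t,\cdot)$ are uniformly bi-Lipschitz $C^1$ diffeomorphisms, and $\frac12\le J\le2$. By Lemma~\ref{lagr},
\[
\rho=(\rho_0/J)\circ X^{-1},\qquad u=\bu\circ X^{-1}
\]
is a Lipschitz solution. The bounds on $\rho$ and on $\|u\|_{L^2_T(L^\infty)}$ are clear.

For $g\in L^p$ let $X_\#g=(g/J)\circ X^{-1}$, so that $\langle X_\#g,\phi\rangle=\langle g,\phi\circ X\rangle$. If $g$ is a $j$-block, then
\begin{equation}\label{comp}
\|\dD_i(g\circ X^{-1})\|_p\le C(1\wedge2^{j-i})\|g\|_p,\qquad \|\dD_iX_\#g\|_p\le C(1\wedge2^{i-j})\|g\|_p .
\end{equation}
The bounds by $C\|g\|_p$ are obvious. The gain $2^{j-i}$ comes from $\|\nabla(g\circ X^{-1})\|_p\le C2^j\|g\|_p$. For the gain $2^{i-j}$, write $g=\divg H$ as in \eqref{block}, so that $|\langle X_\#g,\phi\rangle|\le C2^{-j}\|g\|_p\|\nabla\phi\|_{p'}$.

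Both $n/p$ and $s$ lie in $(0,1)$. Summing \eqref{comp} therefore shows that composition with $X^{-1}$ is bounded on $Y$, and that $X_\#$ extends boundedly to $\dB^{-s}_{p,1}$, uniformly in $t$. Since
\[
Du=\big(D\bu\,(DX)^{-1}\big)\circ X^{-1},\qquad \rho u=X_\#(\rho_0\bu),
\]
we obtain \eqref{mainest}. Finally, $t\mapsto X(t)_\#$ is strongly continuous on $L^p$, as one checks on continuous functions with compact support. By \eqref{comp} and dominated convergence, it is strongly continuous on $\dB^{-s}_{p,1}$. Hence $\rho u\in C([0,T);\dB^{-s}_{p,1})$.
\end{proof}

\begin{remark}
The contraction also shows that, for fixed $\rho_0$, the map $m_0\mapsto D\bu$ is Lipschitz from the small ball of $\dB^{n/p-1}_{p,1}$ to $L^1(\R_+;\dB^{n/p}_{p,1})$.
\end{remark}

\subsection{Uniqueness}
The next lemma estimates the time integral of the gradient, rather than the gradient itself. For this reason it needs the source term only in $L^1$ in time.

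\begin{lemma}\label{dual}
Let $0<\tau\le T_0<\infty$. Let $\sa(t,y)$ be a field of symmetric linear maps on $n\times n$ matrices. Suppose that for all $0\le t'\le t\le\tau$ and $\zeta\in H^1$,
\[
\|\sa(t)\|_\infty\le M,\qquad\|\sa(t)-\sa(t')\|_\infty\le\int_{t'}^tg,\qquad\int\sa(t)D\zeta:D\zeta\ge M^{-1}\|D\zeta\|_2^2,
\]
where $\|g\|_{L^1(0,\tau)}\le M$. Let $v\in L^2_\tau(L^\infty)$ and $Dv,G\in L^1_\tau(L^\infty)$ satisfy
\begin{equation}\label{veq}
\iint\big(\rho_0v\cdot\partial_t\phi-(\sa Dv+G):D\phi\big)\,dy\,dt=0,\qquad\phi\in C_c^\infty([0,\tau)\times\R^n).
\end{equation}
Then, with $C=C(n,\kappa,M,T_0)$,
\[
\Big\|e^{-|y|}\int_0^\tau Dv\,dt\Big\|_2\le C\int_0^\tau\|e^{-|y|}G\|_2\,dt .
\]
\end{lemma}
\begin{proof}
Extend $\sa$ to $t\in\R$ by its values at $0$ and $\tau$, and mollify it in time. The resulting $\sa_\varepsilon$ is symmetric, bounded and coercive with the same $M$. Also $\int\|\partial_t\sa_\varepsilon\|_\infty\,dt\le M$, and $\sa_\varepsilon\to\sa$ uniformly.

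Fix a matrix field $H\in C_c^\infty(\R^n)$ and a smooth nonincreasing $\eta:[0,\tau]\to[0,1]$ that vanishes near $\tau$. Consider the backward problem
\begin{equation}\label{adj}
\int\big(-\rho_0\partial_t\phi\cdot\zeta+(\sa_\varepsilon D\phi-\eta H):D\zeta\big)\,dy=0\quad\text{for all }\zeta\in H^1,\qquad\phi(\tau)=0 .
\end{equation}
The form and the source are smooth in time, and the source vanishes near $\tau$. By Lions' theorem on coercive evolution equations and its time regularity version \cite[\S\S26--27]{W}, there is a solution $\phi\in C^\infty([0,\tau];H^1)$, and it vanishes near $\tau$.

Let $\omega=e^{|y|\wedge R}$, so that $\omega$ is bounded and $|\nabla\omega|\le\omega$. Put
\[
E(t)=\int\omega^2\Big(\frac12\sa_\varepsilon D\phi:D\phi-\eta H:D\phi+K|\phi|^2+K|H|^2\Big)\,dy .
\]
Apply the coercivity to $\omega\phi$. For $K=K(n,M)$ large, it shows that $E$ is comparable to $\|\omega D\phi\|_2^2+\|\omega\phi\|_2^2+\|\omega H\|_2^2$. Taking $\zeta=\omega^2\partial_t\phi$ in \eqref{adj}, we find
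\begin{align*}
-E'+\int\rho_0\omega^2|\partial_t\phi|^2
={}&\int(\sa_\varepsilon D\phi-\eta H):(\partial_t\phi\otimes\nabla\omega^2)\\
&-\int\omega^2\Big(\frac12\partial_t\sa_\varepsilon D\phi:D\phi-\eta'H:D\phi+2K\phi\cdot\partial_t\phi\Big)\\
\le{}&\frac\kappa2\|\omega\partial_t\phi\|_2^2+C\big(1+\|\partial_t\sa_\varepsilon\|_\infty+|\eta'|\big)E .
\end{align*}
We have $E(\tau)=K\|\omega H\|_2^2$ and $\int|\eta'|\le1$. Apply Gronwall's lemma backward in time and let $R\to\infty$. This gives, uniformly in $\varepsilon$ and $\eta$,
\begin{equation}\label{adjest}
\|e^{|y|}(\phi,D\phi)\|_{L^\infty_\tau(L^2)}+\|e^{|y|}\partial_t\phi\|_{L^2_\tau(L^2)}\le C\|e^{|y|}H\|_2 .
\end{equation}

In particular $\phi,D\phi\in L^\infty_\tau(L^1)$ and $\partial_t\phi\in L^2_\tau(L^1)$. After a cut-off and a mollification in $y$, we may therefore use $\phi$ in \eqref{veq} and $\zeta=v(t)$ in \eqref{adj}. Combining the two identities,
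\[
\iint\eta H:Dv\,dy\,dt=\iint\big((\sa_\varepsilon-\sa)Dv-G\big):D\phi\,dy\,dt .
\]
By \eqref{adjest}, the right side is bounded in absolute value by
\[
C\|e^{|y|}H\|_2\Big(\|\sa_\varepsilon-\sa\|_{L^\infty_{t,y}}\|Dv\|_{L^1_\tau(L^\infty)}+\int_0^\tau\|e^{-|y|}G\|_2\,dt\Big).
\]
Let $\varepsilon\to0$, then let $\eta\uparrow1$ on $[0,\tau)$, and take the supremum over $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
Let $(\rho_i,u_i)$, $i=1,2$, be two Lipschitz solutions with the same data, with flows $X_i$ and Lagrangian velocities $\bu_i$. Fix $T_0<T$. Here the constants may depend on the solutions and on $T_0$.

For $t\le T_0$, the matrices $DX_i$ stay in a compact subset of $\{\det F>0\}$, on which $\sa$ is Lipschitz. By \eqref{coer}, \eqref{flow} and \eqref{pull}, the field $\sa(DX_1)$ satisfies the hypotheses of Lemma~\ref{dual} with $g=C\|D\bu_1\|_\infty$. By \eqref{L}, the difference $v=\bu_1-\bu_2$ satisfies \eqref{veq} with
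\[
G=\big(\sa(DX_1)-\sa(DX_2)\big)D\bu_2 .
\]
Since $\int_0^\tau Dv\,dt=(DX_1-DX_2)(\tau)$, the bounded function $d(\tau)=\|e^{-|y|}(DX_1-DX_2)(\tau)\|_2$ obeys
\[
d(\tau)\le C\int_0^\tau\|D\bu_2(t)\|_\infty\,d(t)\,dt,\qquad\tau\le T_0 .
\]
By Gronwall's lemma, $DX_1=DX_2$. Hence $Dv=0$ and $G=0$, and \eqref{veq} then forces $v=0$. So $X_1=X_2$ and $u_1=u_2$. Lemma~\ref{lagr} gives $\rho_1=\rho_2$.
\end{proof}

\section{Optimality of the data spaces}\label{s6}

\begin{theorem}\label{sharp}
Let $n\ge2$ and $0<\varepsilon\le\frac12$. In each of the following cases there are data with the stated properties for which \eqref{PNS} has no Lipschitz solution on any interval $[0,T)$, $T>0$.

{\rm(i)} The indices $p,q\in[1,\infty]$ are given, with $p=\infty$ or $q>1$. The density is $\rho_0\equiv1$, and $m_0$ is compactly supported, smooth away from the origin, and satisfies $\|m_0\|_{\dB^{n/p-1}_{p,q}}\le\varepsilon$.

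{\rm(ii)} $\|\rho_0-1\|_\infty\le\varepsilon$, and $m_0=\rho_0u_0$ with $\|u_0\|_{\dB^0_{n,1}}\le\varepsilon$.
\end{theorem}

Together with Theorem~\ref{main}, part (i) shows that all small momenta in $\dB^{n/p-1}_{p,q}$ give rise to Lipschitz solutions \emph{if and only if} $p<\infty$ and $q=1$. For instance, this fails in $\dot H^{n/2-1}$ and in $\dB^{-1}_{\infty,1}$. Part (ii) shows that the condition $p<n$ in Corollary~\ref{cor} is optimal. The theorem does not exclude solutions outside the class \eqref{class}.

Write $r=|x|$. We call the data \emph{radial} if $\rho_0(Ox)=\rho_0(x)$ and $m_0(Ox)=Om_0(x)$ for every orthogonal matrix $O$. Fix an increasing sequence $\xi_l\in C_c^\infty((0,2))$ such that $0\le\xi_l\le1$, $\int|\xi_l'|\,dr\le2$, and $\xi_l\uparrow1$ on $(0,1]$. Put $\Psi_l=\xi_l(r)\,x/r^n$. Then $\divg\Psi_l=\xi_l'(r)r^{1-n}$, so that
\begin{equation}\label{Psi}
\|\Psi_l\|_1+\|\divg\Psi_l\|_1\le C .
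\end{equation}

\begin{lemma}\label{mor}
Let $(\rho,u)$ be a Lipschitz solution on $[0,T)$ with radial data, and let $0<\tau<T$. Then
\[
\sup_l\Big\{(n-1)\int_0^\tau\!\!\int\frac{\rho|u|^2}{r^n}\,\xi_l(r)\,dx\,dt-\langle m_0,\Psi_l\rangle\Big\}<\infty .
\]
\end{lemma}
\begin{proof}
The system is invariant under the orthogonal group. By Theorem~\ref{main}(ii), $u=U(t,r)\,x/r$ for a scalar function $U$. Therefore
\[
u\cdot(u\cdot\nabla\Psi_l)=|u|^2\,\partial_r(\xi_lr^{1-n})=|u|^2\big(\divg\Psi_l-(n-1)\xi_lr^{-n}\big).
\]
Since $\Psi_l$ is a gradient, $\fa(u,\Psi_l)=\nu\int\divg u\,\divg\Psi_l\,dx$. Take $\chi\in C_c^\infty([0,T))$ with $\chi\ge0$ and $\chi=1$ on $[0,\tau]$. Then \eqref{mom} with $\phi=\chi(t)\Psi_l$ reads
\[
(n-1)\iint\chi\frac{\rho|u|^2}{r^n}\xi_l-\langle m_0,\Psi_l\rangle
=\iint\Big(\chi'\rho u\cdot\Psi_l+\chi\big(\rho|u|^2-\nu\divg u\big)\divg\Psi_l\Big).
\]
The right side is bounded uniformly in $l$, by \eqref{class} and \eqref{Psi}. Since $\rho\ge0$ by Lemma~\ref{lagr}, the claim follows.
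\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
All data below are radial and supported in the unit ball. The integer $k_0$ is large.

\emph{Step 1: part {\rm(i)} with $q>1$.} Let $\Theta=\vartheta(r)\,x/r$, where $\vartheta\in C_c^\infty((1,2))$ is nonnegative and not zero. Set
\[
m_0=-\sum_{k\ge k_0}k^{-1}\,2^k\Theta(2^kx)\in L^1 .
\]
The sequence $\beta_j=2^{j(n/p-1)}\|\dD_j\Theta\|_p$ is summable: it decays rapidly as $j\to+\infty$, and $\beta_j\le C2^{j(n-1)}$. By scaling,
\[
2^{j(n/p-1)}\|\dD_jm_0\|_p\le\sum_{k\ge k_0}k^{-1}\beta_{j-k}.
\]
So $\|m_0\|_{\dB^{n/p-1}_{p,q}}\le C\|(k^{-1})_{k\ge k_0}\|_{\ell^q}\le\varepsilon$ by Young's inequality. On the other hand, by monotone convergence,
\[
-\langle m_0,\Psi_l\rangle\to|\mathbb S^{n-1}|\int\vartheta\,dr\sum_{k\ge k_0}k^{-1}=\infty .
\]
By Lemma~\ref{mor}, there is no Lipschitz solution.

\emph{Step 2: oscillating profiles.} For integers $L\ge2$ choose $\zeta_L\in C_c^\infty((1,2^{L+1}))$, equal to $1$ on $[2,2^L]$, with each derivative bounded uniformly in $L$. For $a\in\{0,1\}$ let
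\[
f_L^a=\zeta_L(r)\,r^{-a}\cos r,\qquad g_L^a=\nabla\Delta f_L^a .
\]
Each derivative of $f_L^a$ is $O(r^{-a})$, uniformly in $L$. By Bernstein's inequality,
\[
\|\dD_jg_L^0\|_\infty\le C(8^j\wedge1),\qquad\|\dD_jg_L^1\|_n\le C(8^j\wedge2^{-j})L^{1/n}.
\]
Also $g_L^a=r^{-a}(\sin r+O(1/r))\,x/r$ for $2\le r\le2^L$.

Now put $L_k=8^k$, $N_k=2^{L_{k+1}}$ and $w_k^a(x)=N_k\,g^a_{L_k}(N_kx)$. The field $w_k^a$ is supported in
\[
A_k=\{N_k^{-1}<r<2^{L_k+1}N_k^{-1}\},
\]
and these annuli are pairwise disjoint. By scaling, for large $k$,
\begin{gather}
\|w_k^0\|_{\dB^{-1}_{\infty,1}}\le C,\qquad\|w_k^1\|_{\dB^0_{n,1}}\le CL_k^{1/n},\label{w1}\\
\int|w_k^0|^2r^{-n}\,dx\ge cN_k^2L_k,\qquad\int|w_k^1|\,r^{1-n}\,dx\ge cL_k .\label{w2}
\end{gather}
Finally, $w_k^a$ is the gradient of the function $(\Delta f^a_{L_k})(N_kx)$, which is bounded uniformly in $k$. So \eqref{Psi} gives
\begin{equation}\label{w3}
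|\langle w_k^a,\Psi_l\rangle|\le C\qquad\text{for all }k,l .
\end{equation}

\emph{Step 3: part {\rm(i)} with $p=\infty$ and $q=1$.} Let $m_0=\sum_{k\ge k_0}2^{-k}w_k^0$. By \eqref{w1}, its norm in $\dB^{-1}_{\infty,1}$ is at most $\varepsilon$. Suppose that a Lipschitz solution exists on $[0,T)$, and fix $0<\tau<T$. In this step, $C$ may depend on the solution but not on $k$.

By \eqref{w3}, $\langle m_0,\Psi_l\rangle$ is bounded. By Lemma~\ref{lagr}, $\rho$ has a positive lower bound on $[0,\tau]$. Thus Lemma~\ref{mor} yields
\begin{equation}\label{Q}
\int_0^\tau\!\!\int_{r<1}|u|^2r^{-n}\,dx\,dt\le C .
\end{equation}
Take $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$, and take $k$ so large that $N_k^{-2}<\tau$. We use the test function $\phi=\chi(N_k^2t)\,w_k^0(x)\,r^{-n}$. Since $r\ge N_k^{-1}$ on $A_k$,
\[
|\partial_t\phi|+|\cL\phi|\le CN_k^3r^{-n},\qquad|D\phi|\le CN_k^2r^{-n}.
\]
Insert $\phi$ in \eqref{mom} and write $\fa(u,\phi)=-\int u\cdot\cL\phi\,dx$. By \eqref{w2} and the disjointness of the annuli,
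\[
c\,2^{-k}N_k^2L_k\le\langle m_0,\phi(0)\rangle\le C\int_0^{N_k^{-2}}\!\!\int_{A_k}\big(N_k^3|u|+N_k^2|u|^2\big)r^{-n}\,dx\,dt .
\]
We have $\int_{A_k}r^{-n}\,dx\le CL_k$. By \eqref{Q} and the Cauchy--Schwarz inequality, the right side is at most $CN_k^2(L_k^{1/2}+1)$. Hence $4^k\le C(8^{k/2}+1)$ for all large $k$, which is false.

\emph{Step 4: part {\rm(ii)}.} Let
\[
u_0=\sum_{k\ge k_0}L_k^{-1}w_k^1,\qquad\rho_0=1-\varepsilon\sgn(x\cdot u_0).
\]
By \eqref{w1}, $\|u_0\|_{\dB^0_{n,1}}\le C\sum_{k\ge k_0}L_k^{1/n-1}\le\varepsilon$. Since $u_0$ is parallel to $x$,
\[
-\langle\rho_0u_0,\Psi_l\rangle=-\langle u_0,\Psi_l\rangle+\varepsilon\int|u_0|\,\xi_l(r)\,r^{1-n}\,dx .
\]
The first term is bounded, by \eqref{w3}. The second tends to infinity with $l$, because by \eqref{w2} each annulus $A_k$ contributes at least $c\varepsilon$ in the limit. Lemma~\ref{mor} again rules out a Lipschitz solution.
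\end{proof}

\end{document}
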